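\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{assumptionA}{Assumption 1$'$}
\newtheorem*{assumptionC}{Assumption 3$'$}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{Constructive Identification of the Cost of Living\\ without Price Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that Engel curves can identify the true cost-of-living index at each level of expenditure when no price is observed and no separability is assumed.
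Slutsky symmetry forces a linear relation among the derivatives of Engel curves across a continuum of markets.
Under a rank condition on observables, the coefficients of this relation give income-specific inflation in closed form.
The condition holds for an open and dense set of preferences when demand has rank three or more and markets vary in two or more dimensions, and neither threshold can be lowered.
For generic preferences over three or more goods, the distribution of Engel curves across unlabeled markets identifies demand and the prices in every market, up to units of measurement.
\end{abstract}

\section{Introduction}

Comparisons of real income require a price for everything that households buy. Such prices are poorly measured for services and housing, are confounded by changes in quality and variety, and are missing for many regions and periods. Expenditure surveys are more widely available. Since \citet{Ha01} and \citet{Co01}, a literature has therefore tried to infer the cost of living from shifts in Engel curves. The most general methods to date are due to \citet{AFFG24} and \citet{BBK24}. They recover income-specific indices provided that prices are well measured for a group of goods and that preferences separate this group from the others. To our knowledge, it has remained open whether Engel curves identify the cost of living once both requirements are dropped.

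We show that they generically do. The econometrician observes budget shares as functions of nominal expenditure in a continuum of markets, and knows neither the preferences nor any price. We derive a closed-form formula for the inflation rate at each expenditure level under a condition that can be checked from these data. The condition is generic among demand systems of each rank $r\ge3$, whatever the number of goods, as soon as markets vary in two dimensions. Identification fails with rank two or with a single time series, even if all relative prices are known. When demand has full rank, which is the generic case, we also identify the price of every good up to its unit of measurement.

\section{Relation to the Literature}

The Engel curve method of \citet{Ha01} and \citet{Co01} specifies the food share as a linear function of log real expenditure and of a measured relative price, and attributes the remaining drift to bias in the deflator. It has been used to correct purchasing power parities \citep{Al12} and official growth rates \citep{NSL16}. \citet{ABC18} point out that a sloping Engel curve is at odds with the single deflator that the method reports, and they refine the method accordingly. We allow the index to differ across households and leave the shape of the Engel curves unspecified.

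When all prices are observed, compensated expenditure solves a differential equation in observables \citep{Ha81,Va83}. \citet{JL24} and \citet{BBK24} show how to obtain non-homothetic welfare measures from repeated cross sections and prices. We use the same differential equation in Lemma \ref{l:index}. Our task is to identify its right-hand side without prices.

The closest results allow some prices to be missing. \citet{AFFG24} recover equivalent and compensating variations from horizontal shifts in Engel curves for shares within a group of goods. They assume quasi-separability, and use prices within the group to correct for substitution. \citet{BBK24} assume separability between goods with well-measured prices and the rest, and require an elasticity of substitution. We need no prices, no separability, and no outside elasticity. In exchange, we need many markets. Proposition \ref{p:failure} shows that finitely many markets cannot suffice in our model. This agrees with \citet{QT22}, who show that unobserved price heterogeneity can rationalize essentially any finite set of expenditure data.

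The use of symmetry to identify latent price-like variables is due to \citet{AR19}, who recover additively separable utility indices from regressors specific to each good. \citet{AKA23} recover latent prices from homogeneity, given an excluded proxy for each missing price and one observed price. In our model, every market characteristic may move every price, and there is no observed price to fix the scale. Variation in expenditure within a market replaces the exclusion restrictions, and income effects fix the scale.

We use the rank of a demand system as defined by \citet{Le91}. Empirical studies favor a rank of three or more \citep{BBL97,LP09}. To accommodate unobserved heterogeneity in Section \ref{s:latent}, we use a ratio of expenditures on two goods as a control variable for a scalar latent type, as \citet{LS17} do with the ratio of two input costs. We combine this device with the quantile argument of \citet{Ma03}.

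\section{The Model and Notations}

There are $N\ge3$ goods. Let $p\in\R^N$ denote log prices, and let $\one$ denote the vector of ones. Let $c(u,p)$ be the logarithm of the least expenditure that attains utility $u$. It is defined on $U\times\Pi$, where $U$ is an open interval and $\Pi$ consists of the logarithms of an open convex cone of positive prices. We write $\nabla$ for the gradient in $p$ and $D$ for Jacobian matrices.

\begin{assumption}[Common Preferences]\label{a:pref}
Households in all markets share a $C^2$ function $c$ with $c_u>0$ and $c(u,p+t\one)=c(u,p)+t$. The expenditure $\exp c$ is nondecreasing and concave in price levels.
\end{assumption}

These are the usual properties of a smooth expenditure function. Heterogeneous preferences are treated in Section \ref{s:alt}. Markets are indexed by $m$ in a connected open set $M\subset\R^d$. For example, $m$ may consist of a date and a distance from a port.

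\begin{assumption}[Smooth Prices]\label{a:price}
Households in market $m$ face log prices $\pi(m)$, where $\pi:M\to\Pi$ is a $C^1$ function.
\end{assumption}

Neither $c$ nor $\pi$ is known. Section \ref{s:unlabeled} dispenses with the index $m$ altogether. Let $x$ denote log nominal expenditure. We observe the vector $w(x,m)$ of budget shares on an open set $\X\subset\R\times M$, whose sections $\X_m$ are nonempty intervals. By Shephard's lemma,
\begin{equation}\label{e:data}
w(x,m)=\nabla c\big(u(x,m),\pi(m)\big),\qquad\text{where}\quad x=c\big(u(x,m),\pi(m)\big).
\end{equation}
Both $u$ and $w$ are $C^1$ by the implicit function theorem. We say that a utility level is \emph{observed} in market $m$ if it equals $u(x,m)$ for some $x\in\X_m$.

\begin{assumption}[Constant Rank]\label{a:rank}
There is an integer $r$ such that, for each $m$, the vectors $w(x,m)$, $x\in\X_m$, span a space of dimension $r$. So do the vectors $\nabla c(u,p)$, $u\in U$, for each $p$ in a neighborhood of $\pi(m)$.
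\end{assumption}

The number $r$ is the rank of the demand system. The assumption says that the data display this rank, and that prices avoid the exceptional points at which it drops. It holds automatically if the observed shares span $\R^N$ in each market.

A \emph{structure} is a pair $(c,\pi)$ satisfying Assumptions \ref{a:pref}--\ref{a:rank}. A quantity is \emph{identified} if it takes the same value under all structures that generate the same $w$ on $\X$. We are interested in the inflation rate of a household with expenditure $x$ in the direction $\xi\in\R^d$,
\begin{equation}\label{e:inflation}
g_\xi(x,m)=w(x,m)\cdot D\pi(m)\xi,
\end{equation}
and in the logarithm of the cost-of-living index of \citet{Ko39},
\begin{equation}\label{e:konus}
C(x,m_0,m_1)=c\big(u(x,m_0),\pi(m_1)\big)-x.
\end{equation}

Let $n=r-1$. In each market, the $N$ Engel curves span an $r$-dimensional space of functions of $x$. This space contains the constants because shares add up to one. A \emph{basis} near $m$ is a $C^1$ function $v$ of expenditure and the market, with values in $\R^n$, such that $1,v_1,\dots,v_n$ is a basis of this space in every market near $m$. The shares of $n$ suitably chosen goods form a basis. Indeed, linear independence at $m$ is witnessed by $r$ expenditure levels, and hence persists in nearby markets. Solving a linear system at $r$ such levels shows that
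\begin{equation}\label{e:basis}
w(x,m)=A_0(m)+A(m)v(x,m)
\end{equation}
for $C^1$ coefficients $A_0\in\R^N$ and $A\in\R^{N\times n}$. For the same reason, any two bases are related by $\tilde v=t(m)+T(m)v$, with $t$ and $T$ of class $C^1$ and $T$ invertible.

Throughout, a prime on $v$ or $w$ denotes the derivative in $x$. Given two directions $\xi_1,\xi_2\in\R^d$, we write $\partial_k$ for the derivative in the direction $\xi_k$ at fixed $x$, and $g_k$ for $g_{\xi_k}$.

\section{An Overview}

\subsection{An Overview of the Source of Identification}

Move a household around a small loop of markets: along a road, forward in time, back along the road, and back in time. Adjust its expenditure by the inflation rate (\ref{e:inflation}) at each step, so that its utility stays fixed. The household must end with the expenditure with which it began. This gives one equation for each initial expenditure. By (\ref{e:basis}), however, the two inflation profiles $g_1(\cdot,m)$ and $g_2(\cdot,m)$ depend on only $2r$ unknown numbers. The equations determine these numbers if the Engel curves are rich enough.

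Two effects must cancel around the loop. The first is that budget shares differ across markets, and it is linear in the unknown price changes. The second is that compensation on one leg moves the household along its Engel curves before the next leg, and it is quadratic in the price changes. A multiple of the true price changes, other than zero or one, therefore upsets the balance. This is why no observed price is needed to fix the scale.

\subsection{An Overview of the Identifying Formulas}\label{s:formulas}

Suppose that the rank is three, and let $v=(v_1,v_2)^\top$ be a basis, such as the shares of food and clothing. We show that there is a relation
\begin{equation}\label{e:ten}
b_1\cdot\partial_2v-b_2\cdot\partial_1v+e\cdot v'+\omega\,(v_1'v_2-v_2'v_1)+\gamma_0+\gamma\cdot v=0
\quad\text{for all }x\in\X_m
\end{equation}
among ten observable functions of $x$, where $b_1,b_2,e,\gamma\in\R^2$ and $\omega,\gamma_0\in\R$. If this relation is unique up to scale and $\det(b_1,b_2)\ne0$, then
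\begin{equation}\label{e:three}
g_k(x,m)=\frac{\det(e,b_k)+\omega\,b_k\cdot v(x,m)}{\det(b_1,b_2)},\qquad k=1,2.
\end{equation}
The formula uses two Engel curves, however many goods there are. The cost-of-living index follows by compounding these rates along a path of markets.

\section{Main Results}

\subsection{Regular Markets}

Fix a market $m$, a basis $v$, and directions $\xi_1,\xi_2$. Let $\theta=(b_1,b_2,e,\Omega,\gamma_0,\gamma)$, where $b_1,b_2,e,\gamma\in\R^n$, $\gamma_0\in\R$, and $\Omega$ is an antisymmetric $n\times n$ matrix. Define
\begin{equation}\label{e:L}
L_\theta(x)=b_1\cdot\partial_2v-b_2\cdot\partial_1v+e\cdot v'+v'^\top\Omega v+\gamma_0+\gamma\cdot v,
\end{equation}
where all functions are evaluated at $(x,m)$. Let $\N$ be the linear space of all $\theta$ such that $L_\theta$ vanishes on $\X_m$.

\begin{definition}[Regular Market]\label{d:regular}
The pair $(\xi_1,\xi_2)$ is \emph{regular} at $m$ if $\N$ is spanned by one vector, whose components $b_1$ and $b_2$ are linearly independent. The market $m$ is \emph{regular} if the members of its regular pairs span $\R^d$.
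\end{definition}

Regularity is a property of the data. When $d=2$, one regular pair is enough.

\begin{proposition}[Invariance]\label{p:invariance}
Regularity does not depend on the choice of basis.
\end{proposition}

\begin{proof}
Substitute $\tilde v=t+Tv$ in (\ref{e:L}) with coefficients $\tilde\theta$. The result is $L_\theta$ for the basis $v$, with
\[
b_k=T^\top\tilde b_k,\qquad \Omega=T^\top\tilde\Omega T,\qquad e=T^\top(\tilde e+\tilde\Omega t),
\]
and with $(\gamma_0,\gamma)$ equal to $(\tilde\gamma_0+\tilde\gamma\cdot t,\,T^\top\tilde\gamma)$ plus a linear function of $(\tilde b_1,\tilde b_2)$. The map $\tilde\theta\mapsto\theta$ is block triangular and invertible, and it preserves linear independence of the first two components.
\end{proof}

\subsection{The Symmetry Restriction}

Given a structure, let $q_k=\partial_k\pi(m)$, $\alpha_k=A_0\cdot q_k$, and $\beta_k=A^\top q_k$. By (\ref{e:basis}),
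\begin{equation}\label{e:affine}
g_k=\alpha_k+\beta_k\cdot v.
\end{equation}
The first lemma places these unknown coefficients in the observable space $\N$.

\begin{lemma}[Symmetry]\label{l:symmetry}
For every structure that generates the data, there are $\gamma_0$ and $\gamma$ such that
\begin{equation}\label{e:theta}
\theta^*=\big(\beta_1,\ \beta_2,\ \alpha_2\beta_1-\alpha_1\beta_2,\ \beta_1\beta_2^\top-\beta_2\beta_1^\top,\ \gamma_0,\ \gamma\big)\in\N.
\end{equation}
\end{lemma}

\begin{proof}
First, differentiating $x=c(u(x,m),\pi(m))$ gives $\partial u/\partial x=1/c_u$ and $\partial_ku=-g_k/c_u$. Hence $w'=\nabla c_u/c_u$, and
\begin{equation}\label{e:slutsky}
\partial_kw+g_kw'=(\nabla^2c)\,q_k.
\end{equation}
Second, $\nabla^2c$ is symmetric, so that
\[
q_1\cdot(\partial_2w+g_2w')=q_2\cdot(\partial_1w+g_1w').
\]
Third, (\ref{e:basis}) gives $q_k\cdot w'=\beta_k\cdot v'$ and
$q_k\cdot\partial_lw=\beta_k\cdot\partial_lv+q_k\cdot\big(\partial_lA_0+(\partial_lA)v\big)$.
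The last term is affine in $v$ with coefficients that do not depend on $x$. Substituting these expressions and (\ref{e:affine}), we obtain
\[
\beta_1\cdot\partial_2v-\beta_2\cdot\partial_1v+(\alpha_2+\beta_2\cdot v)(\beta_1\cdot v')-(\alpha_1+\beta_1\cdot v)(\beta_2\cdot v')+\gamma_0+\gamma\cdot v=0
\]
on $\X_m$ for some $(\gamma_0,\gamma)$. This is $L_{\theta^*}=0$.
\end{proof}

Lemma \ref{l:symmetry} is uninformative if $\beta_1=\beta_2=0$, that is, if all households face the same inflation rates. The next lemma shows that regular data exclude this explanation.

\begin{lemma}[Unequal Inflation]\label{l:unequal}
If $(\xi_1,\xi_2)$ is regular at $m$, then $\beta_1\ne0$ for every structure that generates the data.
\end{lemma}

\begin{proof}
Suppose that $\beta_1=0$. Then $g_1=\alpha_1$, and $\nu=q_1-\alpha_1\one$ is orthogonal to $w(x,m)$ for all $x\in\X_m$. Let $E(p)$ be the span of $\{\nabla c(u,p):u\in U\}$. By Assumption \ref{a:rank}, the observed shares span $E(\pi(m))$, so $\nu$ is orthogonal to this space. The same assumption implies that, near $\pi(m)$, the gradients at $r$ fixed utility levels form a basis of $E(p)$. The projection $\nu(p)$ of $\nu$ on $E(p)^\perp$ is therefore $C^1$, and $\nu(\pi(m))=\nu$.

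Differentiate the identity $\nabla c(u,p)\cdot\nu(p)=0$ in $p$ at $\pi(m)$. This gives $(\nabla^2c)\nu=-(D\nu)^\top w$, where $D\nu$ does not depend on $x$. Homogeneity gives $(\nabla^2c)\one=0$. Thus (\ref{e:slutsky}) becomes
\[
\partial_1w+\alpha_1w'=-(D\nu)^\top w.
\]
Now $v_1$ is a linear combination of the components of $w$, with $C^1$ coefficients that depend only on the market. It follows that $\partial_1v_1+\alpha_1v_1'$ lies in the span of $1,v_1,\dots,v_n$. Hence $\N$ has an element with $b_1=0$ and $b_2\ne0$, which contradicts regularity.
\end{proof}

\subsection{Identification}

\subsubsection{Inflation Rates}

Let $(\xi_1,\xi_2)$ be regular at $m$, and let $\theta$ span $\N$. Form the $n\times2$ matrix $B=(b_1,b_2)$, and let $b^1$ and $b^2$ be the columns of $B(B^\top B)^{-1}$. Then $b^k\cdot b_l$ equals one if $k=l$ and zero otherwise.

\begin{lemma}[Identification of Inflation Rates]\label{l:rates}
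If $(\xi_1,\xi_2)$ is regular at $m$, then every structure that generates the data satisfies
\begin{equation}\label{e:formula}
g_1=-e\cdot b^2+\lambda\,b_1\cdot v,\qquad g_2=e\cdot b^1+\lambda\,b_2\cdot v,\qquad\text{where}\quad\lambda=(b^1)^\top\Omega\,b^2.
\end{equation}
\end{lemma}

When $r=3$, this reduces to the formula (\ref{e:three}) of Section \ref{s:formulas}.

\begin{proof}
By Lemma \ref{l:symmetry}, $\theta^*=\mu\theta$ for some scalar $\mu$. By Lemma \ref{l:unequal}, $\mu\ne0$. The first two components of (\ref{e:theta}) give $\beta_k=\mu b_k$. After division by $\mu$, the next two give
\[
e=\alpha_2b_1-\alpha_1b_2\qquad\text{and}\qquad\Omega=\mu\,(b_1b_2^\top-b_2b_1^\top).
\]
Hence $\alpha_2=e\cdot b^1$, $\alpha_1=-e\cdot b^2$, and $\mu=\lambda$. Substitution in (\ref{e:affine}) yields (\ref{e:formula}).
\end{proof}

\subsubsection{The Cost-of-Living Index}

\begin{lemma}[Identification of the Index]\label{l:index}
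Suppose that $g_\xi$ is identified on $\X$ for all $\xi$. Let $m(t)$, $t\in[0,1]$, be a $C^1$ path from $m_0$ to $m_1$ along which the utility level $u(x,m_0)$ is observed. Then $C(x,m_0,m_1)$ is identified, and equals $y(1)-x$, where
\begin{equation}\label{e:ode}
\dot y(t)=g_{\dot m(t)}\big(y(t),m(t)\big),\qquad y(0)=x.
\end{equation}
\end{lemma}

\begin{proof}
Under the true structure, $y(t)=c(u(x,m_0),\pi(m(t)))$ lies in $\X_{m(t)}$ and solves (\ref{e:ode}) by (\ref{e:data}). Define $\tilde y$ in the same way from another structure that generates the data. It is continuous, and it solves the same equation at all $t$ with $\tilde y(t)\in\X_{m(t)}$. The right-hand side is locally Lipschitz in $y$ because $w$ is $C^1$. The set of $t$ with $\tilde y(t)=y(t)$ is therefore open in $[0,1]$. It is also closed and contains zero, so $\tilde y(1)=y(1)$.
\end{proof}

\subsubsection{Prices}

\begin{lemma}[Identification of Prices]\label{l:prices}
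If $r=N$ and $g_\xi(\cdot,m)$ is identified for all $\xi$, then $D\pi(m)$ is identified.
\end{lemma}

\begin{proof}
Choose $x_1,\dots,x_N\in\X_m$ such that the matrix $\Sigma$ with rows $w(x_j,m)^\top$ is invertible. By (\ref{e:inflation}), $D\pi(m)\xi=\Sigma^{-1}\big(g_\xi(x_1,m),\dots,g_\xi(x_N,m)\big)^\top$.
\end{proof}

A change in the units of the goods adds a constant vector to $\pi$ and leaves the data unchanged. Identification of $D\pi$ is therefore the most that can be asked.

\subsection{Genericity of Regular Markets}\label{s:generic}

We next derive regularity from primitives. To treat each rank separately, consider
\begin{equation}\label{e:class}
c(u,p)=a(p)+G\big(u,z(p)\big),
\end{equation}
where $a$ is scalar, $z$ takes values in $\R^n$, $a(p+t\one)=a(p)+t$, $z(p+t\one)=z(p)$, and $Dz$ has rank $n\ge1$. This is the local form of a demand system of rank $n+1$ \citep{Le91}. The \emph{linear aggregators} are $a(p)=p\cdot\one/N$ and $z_i(p)=p_i-p_N$. With these aggregators and $n=N-1$, the form (\ref{e:class}) imposes only homogeneity.

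Let $U$ be bounded, and let relative prices be bounded on $\Pi$. Fix any aggregators $a$ and $z$ that are smooth on a neighborhood of $\bar\Pi$, and a compact box $Z$ whose interior contains $z(\bar\Pi)$. Let $\mathcal G$ be the set of $G\in C^2(\bar U\times Z)$ with $G_u>0$, with the $C^2$ topology. We call $G\in\mathcal G$ \emph{admissible} if, on $\bar U\times\bar\Pi$, all shares are positive and the Slutsky matrix
\[
\nabla^2c+\nabla c\,\nabla c^\top-\operatorname{diag}(\nabla c)
\]
is negative definite on $\one^\perp$. Admissibility implies Assumption \ref{a:pref}, and it is an open condition by compactness. For example, $G(u,z)=u$ is admissible with the linear aggregators.

Write $V=G_z$, $Y=G_{zu}/G_u$, and $H=G_{zz}$. Define $R(y,z)=V(u,z)$, where $u$ solves $G(u,z)=y$. Implicit differentiation gives
\begin{equation}\label{e:R}
R_y=Y,\qquad R_z=H-YV^\top.
\end{equation}
Fix a nondegenerate compact interval $U_0\subset U$, which may be arbitrarily short.

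\begin{definition}[Rich and Separating Preferences]\label{d:rich}
A function $G\in\mathcal G$ is \emph{rich} if, for every $z\in Z$, the $J=1+2n+n^2+n(n+1)/2$ functions
\begin{equation}\label{e:list}
1,\qquad V_i,\qquad Y_i,\qquad Y_iV_j\ \ (\text{all }i,j),\qquad H_{ij}\ \ (i\le j)
\end{equation}
of $u$ are linearly independent on $U_0$. It is \emph{separating} if, for every $(t,z,\tilde z)\in\R\times Z\times Z$ with $(t,\tilde z)\ne(0,z)$, there is $u\in U_0$ such that no $\tilde u\in\bar U$ satisfies
\begin{equation}\label{e:match}
G(u,z)-G(\tilde u,\tilde z)=t,\qquad G_z(u,z)-G_z(\tilde u,\tilde z)=0.
\end{equation}
\end{definition}

Richness rules out exact linear relations between the ways in which substitution effects and income effects vary with utility. Separation makes different values of the aggregators generate different curves $R$. It is needed only in Section \ref{s:unlabeled}.

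\begin{lemma}[Richness Implies Regularity]\label{l:rich}
Let $G$ be admissible and rich, let $\pi$ satisfy Assumption \ref{a:price}, and let all levels in $U_0$ be observed in every market. Then Assumption \ref{a:rank} holds with $r=n+1$, and every market at which $D(z\circ\pi)$ has rank at least two is regular.
\end{lemma}

\begin{proof}
First, $\nabla c=\nabla a+(Dz)^\top V$. The vectors $\nabla a,\nabla z_1,\dots,\nabla z_n$ are linearly independent, since $Dz$ has rank $n$, $(Dz)\one=0$, and $\nabla a\cdot\one=1$. The functions $1,V_1,\dots,V_n$ are linearly independent on $U_0$. Hence Assumption \ref{a:rank} holds, and
$v(x,m)=R\big(x-a(\pi(m)),z(\pi(m))\big)$
is a basis. For this basis, $\alpha_k=\partial_k(a\circ\pi)$ and $\beta_k=\partial_k(z\circ\pi)$. By (\ref{e:R}),
\begin{equation}\label{e:dv}
v'=Y,\qquad\partial_kv=H\beta_k-(\alpha_k+\beta_k\cdot V)\,Y.
\end{equation}

Second, take directions for which $\beta_1$ and $\beta_2$ are linearly independent, and let $\theta\in\N$. By (\ref{e:dv}), $L_\theta$ equals $b_1^\top H\beta_2-b_2^\top H\beta_1$ plus a linear combination of $1$, $V_i$, $Y_i$, and $Y_iV_j$. Richness forces the coefficient of each $H_{ij}$ to vanish. Thus $b_1^\top S\beta_2=b_2^\top S\beta_1$ for every symmetric matrix $S$. Taking $S=ss^\top$ gives
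\[
(b_1\cdot s)(\beta_2\cdot s)=(b_2\cdot s)(\beta_1\cdot s)\qquad\text{for all }s\in\R^n.
\]
On the hyperplane $\beta_1\cdot s=0$, the factor $\beta_2\cdot s$ is nonzero on a dense subset, so $b_1\cdot s=0$ there. Hence $b_1=\mu\beta_1$ for some $\mu$, and then $b_2=\mu\beta_2$.

Third, $\theta-\mu\theta^*$ belongs to $\N$ by Lemma \ref{l:symmetry}, and its first two components are zero. It defines a linear relation among $1$, $V_i$, $Y_i$, and $Y_iV_j$, so it vanishes by richness. Therefore $\theta^*$ spans $\N$, and the pair is regular.

Finally, suppose that $D(z\circ\pi)(m)$ has rank at least two. Each direction outside its kernel belongs to a pair of the kind just considered, and these directions span $\R^d$.
\end{proof}

The next lemma uses three facts about semialgebraic sets \citep[Chapters 2 and 9]{BCR98}. A projection of such a set is semialgebraic and has no larger dimension. The dimension of the set is at most that of its projection plus the largest dimension of a fiber. A semialgebraic set of less than full dimension is nowhere dense.

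\begin{lemma}[Genericity]\label{l:generic}
The functions that are both rich and separating form an open and dense subset of $\mathcal G$.
\end{lemma}

\begin{proof}
The first two steps prove density, and the last two prove openness. Fix $K=(n+1)J$ points $u_1<\dots<u_K$ in $U_0$. Let $\mathcal P$ be the space of polynomials in $(u,z)$ up to a degree so large that values and first and second derivatives can be prescribed freely at any $2K$ distinct points. Polynomials are dense in $C^2(\bar U\times Z)$. It thus suffices for density to show, for every such $\mathcal P$, that the members of $\mathcal P\cap\mathcal G$ failing either property lie in a semialgebraic set of dimension less than $\dim\mathcal P$.

First, consider richness. After multiplication by $G_u$, the functions (\ref{e:list}) become
\[
G_u,\qquad G_uG_{z_i},\qquad G_{z_iu},\qquad G_{z_iu}G_{z_j},\qquad G_uG_{z_iz_j}.
\]
These are $J$ distinct monomials in the derivatives of $G$. Distinct monomials are linearly independent, so the determinant of their values at $J$ freely varying arguments is a nonzero polynomial. Divide the points $u_l$ into $n+1$ blocks of size $J$. If independence fails at $z$, the determinants of all $n+1$ blocks vanish. For fixed $z$, they depend on disjoint sets of variables, and these variables are the image of $G\in\mathcal P$ under a linear surjection. The determinants therefore vanish together on a set of codimension at least $n+1$ in $\mathcal P$. Since $z$ has $n$ coordinates, the union of these sets over $z$ has dimension at most $\dim\mathcal P-1$.

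Second, suppose that $G$ fails to separate at $(t,z,\tilde z)$. Then there are $\tilde u_1,\dots,\tilde u_K$ such that each pair $(u_l,\tilde u_l)$ satisfies the $n+1$ equations (\ref{e:match}). We claim that, for fixed $(z,\tilde z,\tilde u_1,\dots,\tilde u_K)$, the $K(n+1)$ left-hand sides are linearly independent functionals on $\mathcal P$. If $z\ne\tilde z$, the point $(u_l,z)$ appears only in the $l$-th group of equations, and the claim follows. If $z=\tilde z$, then $t\ne0$. For $t>0$, monotonicity of $G$ gives $\tilde u_l<u_l$ for all $l$. The point $(u_l,z)$ then appears once in each equation of the $l$-th group and in no earlier group, so the system is triangular. For $t<0$, reverse the order. This proves the claim. In each of the three cases, $(t,z,\tilde z,\tilde u_1,\dots,\tilde u_K)$ ranges over a semialgebraic set of dimension at most $2n+1+K$. The polynomials that fail to separate thus lie in a semialgebraic set of dimension at most
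\[
\dim\mathcal P-K(n+1)+(2n+1+K)<\dim\mathcal P.
\]

Third, the Gram determinant of (\ref{e:list}) in $L^2(U_0)$ is continuous in $(G,z)$. Since $Z$ is compact, richness is an open condition.

Fourth, let $G$ be rich and separating. Suppose that $G^j\to G$ and that $G^j$ fails to separate at $(t_j,z^j,\tilde z^j)$. The $t_j$ are bounded by (\ref{e:match}), so we may assume convergence to $(t,z,\tilde z)$. By compactness of $\bar U$, the equations (\ref{e:match}) for $G$ at this limit can be solved for every $u\in U_0$. Hence $t=0$ and $\tilde z=z$. Along a further subsequence, the unit vectors in the directions $(t_j,\tilde z^j-z^j)$ converge to some $(\alpha,\beta)\ne0$.

Fix $u$ in the interior of $U_0$, and let $y=G(u,z)$. Define $R^j$ from $G^j$ as above. By the implicit function theorem and (\ref{e:R}), $R^j\to R$ in $C^1$ on a convex neighborhood of $(y,z)$ in $\R\times Z$. For large $j$, failure of separation gives $R^j(y,z^j)=R^j(y-t_j,\tilde z^j)$. The mean value theorem, applied to each component, yields in the limit
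\[
0=-\alpha R_y+R_z\beta=H\beta-(\alpha+\beta\cdot V)\,Y.
\]
This holds for all interior $u$, and hence on $U_0$. Richness implies $(\alpha,\beta)=0$, which is a contradiction.
\end{proof}

\subsection{Limits to Identification}

When $r=1$, shares do not depend on expenditure, and the data plainly carry no information about the price level. The next proposition covers the less obvious cases.

\begin{proposition}[Failure of Identification]\label{p:failure}
Consider a structure of the form (\ref{e:class}) with $r=n+1$ and with $G$ smooth and admissible. Let the observed utility levels lie in a compact subset of $U$, and let $z(\pi(m_0))\ne z(\pi(m_1))$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $r=2$;
\item[(ii)] $d=1$, and $z\circ\pi$ extends to a smooth embedding of a compact interval;
\item[(iii)] only finitely many markets, including $m_0$ and $m_1$, are observed.
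\end{enumerate}
Then, for each $x\in\X_{m_0}$, every value in some open interval around $C(x,m_0,m_1)$ is attained by a structure with the same data and the same relative prices.
\end{proposition}

\begin{proof}
First, we choose a smooth function $\sigma:\R^n\to\R$ and write $s(m)=\sigma(z(\pi(m)))$. We also choose a nondegenerate compact interval $S$ strictly between $s(m_0)$ and $s(m_1)$, and a smooth $h>0$ on $\bar U\times S$, such that
\begin{equation}\label{e:h}
G_u\big(u,z(\pi(m))\big)=h\big(u,s(m)\big)\quad\text{for every observed market with }s(m)\in S.
\end{equation}
In case (i), $z$ is scalar, and we take $\sigma(z)=z$ and $h=G_u$. In case (ii), we extend the inverse of the embedding smoothly to $\R^n$, so that $s(m)=m$, and take $h(u,s)=G_u(u,z(\pi(s)))$. In case (iii), we take a linear $\sigma$ with $s(m_0)\ne s(m_1)$, an interval $S$ that contains no observed $s(m)$, and $h=1$. Changing the sign of $\sigma$ if necessary, we may assume $s(m_0)<s(m_1)$.

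Second, let $\chi\ge0$ be a nonzero smooth function supported in the interior of $S$, and let $\kappa(s)=\varepsilon\int_{-\infty}^s\chi$. Define $\phi(u,s)$ by
\[
\phi_s=\varepsilon\chi(s)/h(\phi,s)\ \text{ on }S,\qquad\phi_s=0\ \text{ off }S,\qquad\phi(u,s(m_0))=u.
\]
Here $u$ ranges over the closure of an open interval $\tilde U$ that contains the compact set in the statement and whose closure lies in $U$. For small $|\varepsilon|$ the solution exists, and $\phi(u,s)\to u$ in $C^2$ as $\varepsilon\to0$. Set
\[
\tilde G(u,z)=G\big(\phi(u,\sigma(z)),z\big)-\kappa(\sigma(z)),\qquad\tilde\pi(m)=\pi(m)+\kappa(s(m))\one,
\]
and define $\tilde c$ by (\ref{e:class}). For small $|\varepsilon|$, the function $\tilde G$ is admissible with utility domain $\tilde U$, and $\phi(\tilde U,s)$ contains all observed utility levels for every $s$.

Third, in any observed market, with $\phi=\phi(u,s(m))$,
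\begin{align*}
\tilde c(u,\tilde\pi(m))&=c(\phi,\pi(m)),\\
\nabla\tilde c(u,\tilde\pi(m))&=\nabla c(\phi,\pi(m))+(G_u\phi_s-\varepsilon\chi)\,\nabla(\sigma\circ z)=\nabla c(\phi,\pi(m)).
\end{align*}
The last equality follows from (\ref{e:h}). The two pairs therefore generate the same data. The rank of $\tilde c$ is at most $n+1$ everywhere and equals $n+1$ at the observed prices. It then equals $n+1$ nearby, so Assumption \ref{a:rank} holds.

Finally, let $u_0=u(x,m_0)$. The new index is $c(\phi(u_0,s(m_1)),\pi(m_1))-x$. It is continuous in $\varepsilon$, and it differs from the true index with the sign of $\varepsilon$, because $\phi(u_0,s(m_1))-u_0$ has that sign.
\end{proof}

\subsection{Summary of the Main Results}

The preceding results combine into two theorems. The first imposes conditions on the data, and the second imposes conditions on preferences and prices.

\begin{theorem}[Identification]\label{t:main}
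Let Assumptions \ref{a:pref}--\ref{a:rank} hold.
\begin{enumerate}
\item[(i)] At each regular market, the inflation rates $g_\xi(x,m)$ are identified for all $x\in\X_m$ and $\xi\in\R^d$, by (\ref{e:formula}) and linearity in $\xi$.
\item[(ii)] If regular markets are dense in $M$, then $C(x,m_0,m_1)$ is identified whenever $u(x,m_0)$ is observed along some $C^1$ path from $m_0$ to $m_1$.
\item[(iii)] If, in addition, $r=N$, then $\pi$ is identified up to an additive constant vector.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Lemma \ref{l:rates}. Under every structure, $g_\xi$ is continuous on the open set $\X$. It is therefore identified on all of $\X$ when regular markets are dense. Parts (ii) and (iii) now follow from Lemmas \ref{l:index} and \ref{l:prices} and the connectedness of $M$.
\end{proof}

\begin{theorem}[Generic Identification]\label{t:generic}
Fix $r=n+1$ with $3\le r\le N$ in the setting of Section \ref{s:generic}. There is an open and dense subset of the admissible functions $G$ with the following property. For every $C^1$ price function $\pi$ such that $D(z\circ\pi)$ has rank at least two on a dense subset of $M$, and for all data in which $U_0$ is observed in every market, regular markets are dense. Hence Theorem \ref{t:main} identifies the cost of living, and also the prices if $r=N$.
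\end{theorem}

\begin{proof}
The admissible set is open in $\mathcal G$. Intersect it with the set in Lemma \ref{l:generic}, and apply Lemma \ref{l:rich} and Proposition \ref{p:invariance}.
\end{proof}

The generic set does not depend on the price function. Identification holds against all structures, including those that have other aggregators or are not generic. By Proposition \ref{p:failure}, the theorem has no counterpart with $r=2$ or $d=1$.

\section{Alternative Models}\label{s:alt}

Section \ref{s:unlabeled} removes the market index. Sections \ref{s:types} and \ref{s:latent} allow preferences to differ across households. Section \ref{s:quality} allows goods to differ across markets.

\subsection{Unlabeled Markets}\label{s:unlabeled}

Prices need not vary smoothly with any observed characteristic of a market. Suppose instead that each market draws its log prices from an unknown density $f$, which is positive exactly on a connected open set $O\subset\Pi$. Let $W(x,p)=\nabla c(u,p)$, where $c(u,p)=x$. Each market reveals $W(\cdot,p)$ on a common open interval $I$. The econometrician knows only the distribution of this random function.

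\begin{theorem}[Identification from Unlabeled Markets]\label{t:unlabeled}
Let $c$ have the form (\ref{e:class}) with the linear aggregators and $n=N-1$, where $G$ is admissible, rich, and separating. Let $\bar O$ be a compact subset of $\Pi$, with $c(U_0,p)\subset I\subset c(U,p)$ for all $p\in\bar O$. Let $\tilde c$ be any function satisfying Assumption \ref{a:pref}, and let $\tilde f$ be any density that is positive exactly on a connected open set $\tilde O$, with the associated shares $\tilde W$ defined on $I\times\tilde O$. If $(\tilde c,\tilde f)$ and $(c,f)$ generate the same distribution of Engel curves, then there is $k\in\R^N$ such that
\[
\tilde W(x,p)=W(x,p+k)\ \text{ on }I\times\tilde O,\qquad\tilde f(p)=f(p+k)\ \text{ almost everywhere}.
\]
Moreover, $p+k$ is the only point of $\bar O$ that generates the Engel curves $\tilde W(\cdot,p)$.
\end{theorem}

By Lemma \ref{l:generic}, demand and the prices in each market are thus identified up to units for an open and dense set of preferences.

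\begin{proof}
First, the map $p\mapsto W(\cdot,p)$ is injective on $\bar O$. If $p$ and $\tilde p$ have the same image, then (\ref{e:match}) can be solved for every $u\in U_0$ with $t=a(\tilde p)-a(p)$, $z=z(p)$, and $\tilde z=z(\tilde p)$. Separation gives $a(p)=a(\tilde p)$ and $z(p)=z(\tilde p)$, so $p=\tilde p$. The map is continuous under locally uniform convergence on $I$, and is hence a homeomorphism onto a compact set $\mathcal W$. Since the distributions agree, $\tilde W(\cdot,p)\in\mathcal W$ for almost every $p\in\tilde O$, and by continuity for every $p\in\tilde O$. We obtain a unique continuous $\Psi:\tilde O\to\bar O$ such that
\begin{equation}\label{e:psi}
\tilde W(\cdot,p)=W(\cdot,\Psi(p)),
\end{equation}
and $\Psi$ carries the distribution $\tilde f$ to the distribution $f$.

Second, $\Psi$ is $C^1$. By (\ref{e:R}) and richness, no nonzero direction of price change leaves $W(x,\cdot)$ stationary for all $x\in I$. Near any point of $\bar O$, we can therefore choose $N$ functions of the form $W_i(x,\cdot)$ that are $C^1$ local coordinates. By (\ref{e:psi}), their compositions with $\Psi$ are $C^1$.

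Third, set $M=\tilde O$ and $\X=I\times M$. By (\ref{e:psi}), the pairs $(c,\Psi)$ and $(\tilde c,\mathrm{id})$ generate the same data. These data have rank $N$ by Lemma \ref{l:rich}, so both pairs are structures. Let $M_0$ be the open set on which $D(z\circ\Psi)$ has rank at least two. Its markets are regular by Lemma \ref{l:rich}. Lemmas \ref{l:rates} and \ref{l:prices} then show that $D\Psi$ is the identity matrix on $M_0$.

Finally, $D\Psi$ is also the identity on the closure of $M_0$ in $M$, where $D(z\circ\Psi)$ consequently has rank $N-1\ge2$. Thus $M_0$ is closed in $M$. If $M_0$ were empty, every point would be critical for $\Psi$, and $\Psi(M)$ would have measure zero by Sard's theorem for $C^1$ maps between spaces of equal dimension. This is impossible because $f$ is a density. Hence $M_0=M$ by connectedness, and $\Psi(p)=p+k$.
\end{proof}

\subsection{Observed Household Types}\label{s:types}

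Let households have observed types $\tau$ in an arbitrary set, with all types in a market facing the same prices. We observe $w(x,m,\tau)$ on a domain that may depend on $\tau$.

\begin{assumptionA}[Heterogeneous Preferences]
For each $\tau$, the function $c(\cdot,\cdot,\tau)$ satisfies Assumption \ref{a:pref}.
\end{assumptionA}

\begin{assumptionC}[Constant Rank]
Assumption \ref{a:rank} holds when the spans are taken over $(x,\tau)$ and $(u,\tau)$.
\end{assumptionC}

Define bases, the space $\N$, and regularity as before, using functions of $(x,\tau)$. The coefficients $\theta$ are common to all types, so each type adds equations. This can produce regular markets even if every type has linear Engel curves. Consider the almost ideal system of \citet{DM80}, which has the linear aggregators, $n=N-1$, and
\begin{equation}\label{e:aids}
G(u,z,\tau)=\delta_{0\tau}+\delta_\tau\cdot z+\tfrac12z^\top\Gamma_\tau z+u\exp(\eta_\tau\cdot z),
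\end{equation}
with $\Gamma_\tau$ symmetric.

\begin{theorem}[Identification with Heterogeneous Preferences]\label{t:types}
Under Assumptions 1$'$, \ref{a:price}, and 3$'$, Theorem \ref{t:main} holds for every type. Suppose that finitely many types, at least $J$ in number, have preferences (\ref{e:aids}). Fix $\pi$ such that $D(z\circ\pi)$ has rank at least two on a dense subset of $M$. Then, for Lebesgue almost every parameter value at which Assumption 1$'$ holds, Assumption 3$'$ holds with $r=N$ and regular markets are dense.
\end{theorem}

\begin{proof}
The coefficients $A_0$ and $A$ are now obtained from $r$ pairs $(x,\tau)$, and are common to all types. The calculation in Lemma \ref{l:symmetry} thus gives the same $\theta^*$ for each type. In Lemma \ref{l:unequal}, the space $E(p)$ is spanned by the gradients at $r$ fixed pairs $(u,\tau)$, and $\nu(p)$ is common to all types. The remaining steps in the proof of Theorem \ref{t:main} are unchanged.

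Under (\ref{e:aids}), $Y=\eta_\tau$, and all functions in (\ref{e:list}) are affine in $u$. A linear relation that holds at the observed utility levels of a type therefore holds at $u=0$. There we have $(V,Y,H)=(\delta_\tau+\Gamma_\tau z,\eta_\tau,\Gamma_\tau)$, which is a linear bijection of $(\delta_\tau,\eta_\tau,\Gamma_\tau)$ for fixed $z$. The determinant of the monomials (\ref{e:list}) across $J$ types at $u=0$ is hence a nonzero polynomial in the parameters. Take a countable dense set of markets at which $D(z\circ\pi)$ has rank at least two. Outside a null set of parameters, the determinant is nonzero at all these markets. The vectors $\eta_\tau$ then span $\R^n$, so the rank is $N$ at all prices. The last three steps of the proof of Lemma \ref{l:rich} show that the chosen markets are regular.
\end{proof}

The econometrician need not know that preferences have the form (\ref{e:aids}).

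\subsection{Latent Household Types}\label{s:latent}

Suppose now that $\tau$ is an unobserved scalar. Let $\rho=w_1/w_2$ be the ratio of a household's expenditures on the first two goods.

\begin{assumption}[Monotone Expenditure Ratio]\label{a:ratio}
The type $\tau$ is uniform on $(0,1)$ and independent of $(x,m)$, which has a positive density on $\X$. The shares are positive and continuous in $(x,m,\tau)$, and $\rho$ is strictly increasing in $\tau$.
\end{assumption}

For a continuously distributed type, uniformity is a normalization. No monotonicity is required of the other shares.

\begin{theorem}[Identification with Latent Types]
Under Assumptions 1$'$, \ref{a:price}, 3$'$, and \ref{a:ratio}, the function $w(x,m,\tau)$ is identified from the distribution of $(w,x,m)$. With regularity defined as in Section \ref{s:types}, Theorem \ref{t:main} holds for every $\tau$.
\end{theorem}

\begin{proof}
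Monotonicity and independence give $F_{\rho|x,m}(\rho\mid x,m)=\tau$ almost surely. Hence
\[
w(x,m,t)=\mathrm E\big[\,w\mid x,\ m,\ F_{\rho|x,m}(\rho\mid x,m)=t\,\big]
\]
almost everywhere, and continuity determines $w$ everywhere. Apply Theorem \ref{t:types}.
\end{proof}

\subsection{Quality and Variety}\label{s:quality}

Suppose that one unit of good $i$ delivers $\exp(\ell_i(m))$ units of service in market $m$, where $\ell$ is $C^1$. Budget shares are then given by (\ref{e:data}) with $\pi-\ell$ in place of $\pi$. The index that we identify is therefore adjusted for quality. If $r=N$ and nominal prices are also observed, Theorem \ref{t:main} identifies $\ell$ up to a constant vector. Similarly, a good may be a group of varieties with a homothetic subutility. In that case $\pi_i$ is the log of the exact price index of the group, including the gains from new varieties.

\section{Summary and Discussions}

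We have shown that budget shares and nominal expenditure generically identify the true cost of living at each expenditure level. The identifying formulas are explicit, and the condition under which they apply is a property of the data. With full rank, the same data identify all prices up to units, even when markets carry no labels.

The results have three limitations. First, they concern a continuum of markets. With finitely many markets, the derivatives $\partial_kv$ must be approximated from nearby markets. At a regular pair, $\theta$ is the eigenvector for a simple zero eigenvalue of the Gram matrix of the functions in (\ref{e:L}), taken over a large enough compact subinterval of $\X_m$. Formula (\ref{e:formula}) is therefore continuous in that matrix. Its precision will be poor if the next eigenvalue is small, and we have not developed a sampling theory.

Second, generic identification does not cover every familiar specification. In the quadratic system of \citet{BBL97} with a single type, all functions in (\ref{e:L}) are polynomials in $x$ of degree at most two, so no market is regular. An application would need more flexible Engel curves, or heterogeneity across types as in Theorem \ref{t:types}.

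Third, tastes must be stable across markets, apart from changes that act like quality, and unobserved heterogeneity must be scalar. Identification without prices under multidimensional unobserved heterogeneity is not addressed here.

\end{document}
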